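\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}

\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}
\newcommand{\Ll}{\mathcal L}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{{\rm Id}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{theorintro}{Theorem}
\renewcommand{\thetheorintro}{\Alph{theorintro}}
\newtheorem{corintro}[theorintro]{Corollary}
\newtheorem*{Ben}{Benoist's theorem}
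\theoremstyle{definition}
\newtheorem{remark}[theor]{Remark}
\numberwithin{equation}{section}

\title{Anosov limit curves that are $C^1$ but nowhere $C^{1+\alpha}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct Zariski dense maximal representations of closed surface groups into $\SU(2,2)$ whose limit curve is $C^1$ but has no subarc of class $C^{1+\alpha}$, for any $\alpha>0$. Hence a continuously differentiable Anosov limit set need not have H\"older continuous tangents. There are no such examples in $\Sp(4,\R)$, where a $C^1$ limit curve characterizes Hitchin and diagonal representations among the maximal ones.
\end{abstract}
\maketitle

\section{Introduction}
The regularity of a limit set often improves by itself. A basic instance comes from convex projective geometry:
\begin{Ben}[\cite{Ben04}]
If a discrete group of projective transformations acts cocompactly on a properly convex domain with $C^1$ boundary, then the boundary is $C^{1+\alpha}$ for some $\alpha>0$.
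\end{Ben}
These boundaries are limit sets of Anosov representations, and other families of Anosov representations behave in the same way. The projective limit curve of a Hitchin representation is $C^1$ with H\"older tangents \cite{Lab}, and so are the limit spheres of hyperconvex representations \cite{PSW21,ZZ}. Glorieux and Monclair \cite{GM} proved that a $C^1$ limit set of an anti-de Sitter quasi-Fuchsian group is a round sphere, and Bogachev \cite{Bog} recently obtained further $C^1$-rigidity results for $\mathbb H^{p,q}$-convex cocompact groups.

The general theory is due to Zhang and Zimmer \cite{ZZ}. Let $\rho$ be a projective Anosov representation of a closed surface group such that $\rho$ and $\wedge^2\rho$ are irreducible. They show that the limit curve is $C^{1+\alpha}$ for some $\alpha>0$ exactly when $\rho$ is $2$-Anosov and hyperconvex. This leaves open the endpoint of the scale: does it suffice that the curve be $C^1$? In other words, does Benoist's theorem hold for Anosov limit sets?

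The purpose of this paper is to show that it does not. Our examples are maximal representations, and we determine the exact modulus of continuity of their tangents.

\subsection{Limit curves of maximal representations}
Let $\G$ be the fundamental group of a closed oriented surface of genus at least two, and let $G$ be a Hermitian Lie group of tube type. A representation $\rho:\G\to G$ is \emph{maximal} if its Toledo invariant is as large as possible \cite{BIW}. Such a representation is Anosov, and its limit set in the Shilov boundary is a rectifiable circle, the \emph{limit curve} \cite{BILW}. For $G=\Sp(2n,\R)$ or $\SU(n,n)$ this is a curve of Lagrangians, which in suitable charts is an increasing path of symmetric or Hermitian matrices.

These curves are among the main examples of Lipschitz limit sets \cite{PSW23}, so they are natural candidates for testing what happens at the $C^1$ threshold. Davalo \cite{Dav} showed that a maximal representation into $\Sp(2n,\R)$ which is also $(n-1)$-Anosov has a $C^1$ limit curve, and that for $n=2$ such a representation is Hitchin.

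\subsection{Main results}
\begin{theorintro}\label{thm:A}
For every closed surface group $\G$ of genus at least two there is a maximal representation $\rho:\G\to\SU(2,2)$ with Zariski dense image whose limit curve is a $C^1$ submanifold and has no subarc of class $C^{1+\alpha}$, for any $\alpha>0$.

More precisely, the modulus of continuity of the tangent line is $O(1/|\log\delta|)$ as $\delta\to0$, and on no subarc is it $o(1/|\log\delta|)$.
\end{theorintro}

\begin{remark}\label{rem:SO}
The double cover $\SU(2,2)\to\SO_0(2,4)$ identifies the space of Lagrangians with the quadric of isotropic lines in $\R^{2,4}$. Theorem \ref{thm:A} therefore gives a projective Anosov representation into $\SL(6,\R)$, irreducible on $\R^6$ and on $\wedge^2\R^6\cong\mathfrak{so}(2,4)$, whose limit curve is $C^1$ and not $C^{1+\alpha}$. Thus the hypothesis $\alpha>0$ cannot be removed from the theorem of Zhang and Zimmer.
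\end{remark}

The situation is different in the subgroup $\Sp(4,\R)$. Call a maximal representation \emph{diagonal} if its limit curve is a translate of the closure of the line of scalar matrices.

\begin{theorintro}\label{thm:B}
The limit curve of a maximal representation $\rho:\G\to\Sp(4,\R)$ is $C^1$ if and only if $\rho$ is Hitchin or diagonal.
\end{theorintro}

Together, the two theorems settle the question for the orthogonal groups:
\begin{corintro}\label{cor:C}
Let $m\geq2$. Every $C^1$ limit curve of a maximal representation $\G\to\SO_0(2,m)$ is $C^{1+\alpha}$ for some $\alpha>0$ if and only if $m\leq3$.
\end{corintro}

Both proofs rest on a translation of regularity into singular values, valid in every rank. We write $\sigma_1\geq\dots\geq\sigma_{2n}$ for the singular values, $|\g|$ for the word length, and $U(g)$ for the span of the $n-1$ longest axes of the image under $g$ of the unit ball.

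\begin{theorintro}\label{thm:D}
Let $G=\Sp(2n,\R)$ or $\SU(n,n)$, with $n\geq2$, and let $\rho:\G\to G$ be a maximal representation with Zariski dense image.
\begin{enumerate}
\item The limit curve is $C^1$ if and only if $\frac{\sigma_{n-1}}{\sigma_n}(\rho(\g))\to\infty$ as $|\g|\to\infty$ and the map $\g\mapsto U(\rho(\g))$ extends continuously to $\partial\G$.
\item Some subarc of the limit curve is $C^{1+\alpha}$ for some $\alpha>0$ if and only if $\rho$ is $(n-1)$-Anosov.
\end{enumerate}
\end{theorintro}
Part (2) is the counterpart, for our groups, of the results of \cite{ZZ,Dav} recalled above. In the examples of Theorem \ref{thm:A} the ratio $\sigma_1/\sigma_2$ grows at least quadratically in the word length, and exactly quadratically along one simple closed curve.

The construction combines three known ideas. We start from a totally positive representation of the modular group, in the spirit of Fock and Goncharov \cite{FG}, whose peripheral holonomy has two Jordan blocks. We close up the surface with the holomorphic double of Fanoni and Pozzetti \cite{FP}, which does not require diagonalizable boundary holonomy. We then bend by a large imaginary unipotent, as in Maskit's construction of Kleinian groups with accidental parabolics \cite{Mas}. Here the bending curve remains hyperbolic, so the representation remains Anosov, and the parabolic behaviour is seen only by the tangent directions.

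We do not know whether there are Zariski dense examples in $\Sp(2n,\R)$ for $n\geq3$.

\subsection{Plan of the paper}
Section \ref{sec:lag} fixes notation. Section \ref{sec:max} recalls the facts about maximal representations that we use and constructs the examples. Section \ref{sec:sec} relates secants of the limit curve to singular values and proves Theorem \ref{thm:D}. Section \ref{sec:strategy} outlines the main estimate, which is proved in Section \ref{sec:gap}. Section \ref{sec:final} contains the proofs of Theorems \ref{thm:A} and \ref{thm:B} and of Corollary \ref{cor:C}.

\section{Lagrangians and singular values}\label{sec:lag}
Let $\F=\R$ or $\C$ and $n\geq2$. We endow $\F^{2n}$ with the form $\omega(v,w)=v^*Jw$, where $J=\left(\begin{smallmatrix}0&\Id\\-\Id&0\end{smallmatrix}\right)$. The group $G$ of isometries of $\omega$ with determinant one is $\Sp(2n,\R)$ or $\SU(n,n)$. The letters $c,C$ denote positive constants that may change from line to line, and $\asymp$ denotes equality up to bounded factors.

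\subsection{Charts and maximal triples}
Let $\Ll$ be the manifold of Lagrangians, that is, of isotropic $n$-planes. We identify the Hermitian matrix $A$ with the Lagrangian $\{(Aw,w)\,|\,w\in\F^n\}$. This is a chart on the set of Lagrangians transverse to $l_\infty=\F^n\oplus0$. The element $\left(\begin{smallmatrix}\Id&A\\0&\Id\end{smallmatrix}\right)$ acts in the chart as the translation by $A$. An element fixing $0$ and $l_\infty$ has the form $\diag(M,(M^*)^{-1})$ and acts by $A\mapsto MAM^*$.

A triple of Lagrangians is \emph{maximal} if it lies in the $G$-orbit of $(0,\Id,l_\infty)$. Thus $(A,A',l_\infty)$ is maximal exactly when $A'-A$ is positive definite. The stabilizer of a maximal triple is compact, so $G$ acts properly on the set of maximal triples.

The tangent space $T_l\Ll$ is canonically the space of Hermitian forms on $l$. In particular the \emph{rank} of a tangent vector is $G$-invariant. In the chart it is the rank of the corresponding matrix.

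\subsection{Singular values}
For $g\in{\rm GL}(2n,\F)$ we set
$$\eps(g)=\sigma_n(g)/\sigma_{n-1}(g)\in(0,1].$$
The $(n-1)$-plane $U(g)$ is well defined if $\eps(g)<1$. Otherwise we make an arbitrary choice. Fix a Riemannian distance $d$ on the Grassmannian. The following estimates are standard, see \cite[Appendix A]{BPS}.

\begin{lem}\label{lem:BPS}
If $h$ ranges in a compact subset of ${\rm GL}(2n,\F)$, then $\sigma_i(gh)\asymp\sigma_i(g)\asymp\sigma_i(hg)$ and
$$d(U(gh),U(g))\leq C\eps(g),\qquad d(U(hg),hU(g))\leq C\eps(g).$$
\end{lem}
A representation $\rho$ is \emph{$(n-1)$-Anosov} if $\eps(\rho(\g))\leq Ce^{-c|\g|}$ for all $\g$. By \cite{KLP,BPS} this agrees with the original definition.

\section{Maximal representations}\label{sec:max}
We fix a hyperbolic metric on the closed surface and identify $\partial\G$ with $\mathbb S^1=\partial\mathbb H^2$. We will only need the following properties of maximal representations.

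\begin{theor}\label{thm:facts}\
\begin{enumerate}
\item {\rm\cite[Theorem 8]{BIW}, \cite[Section 6]{BILW}.} A representation $\rho:\G\to G$ is maximal if and only if there is a continuous equivariant map $\phi:\mathbb S^1\to\Ll$ sending positively oriented triples to maximal triples. In this case, for $\g\neq1$, the Lagrangians $\phi(\g^+)$ and $\phi(\g^-)$ are the attracting and repelling $n$-planes of $\rho(\g)$, and
\begin{equation}\label{eq:anosov}
c|\g|-C\leq\log\sigma_n(\rho(\g))\leq\log\sigma_1(\rho(\g))\leq C|\g|.
\end{equation}
\item {\rm\cite[Theorem 1 and Corollary 14]{BIW}.} For a compact oriented surface of negative Euler characteristic, possibly with boundary, the maximal representations form a union of connected components of the space of representations under which every peripheral element fixes a Lagrangian.
\item {\rm\cite[Theorem 5]{BIW}.} For such a surface, the image of a maximal representation has reductive Zariski closure.
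\end{enumerate}
\end{theor}
The results of \cite{BILW} are stated for symplectic groups. They apply to $\SU(n,n)$ through the inclusion in $\Sp(4n,\R)$ given by $\re\omega$, which preserves maximal triples. The map $\phi$ is injective, and its image is the limit curve.

\subsection{Representations of the modular group}\label{sec:modular}
Let $\iota:\SL(2,\R)\to\Sp(4,\R)$ be the irreducible representation. In the rest of this section and in Section \ref{sec:gap}, matrices are written in the monomial basis of ${\rm Sym}^3\R^2$. The change of basis affects singular values only by bounded factors. In this basis the matrix $J$ of $\omega$ is antidiagonal. For $t>0$, the matrix $\iota\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$ is unipotent upper triangular with positive entries above the diagonal, and the analogous statement holds for lower triangular matrices.

The group $\PSL(2,\Z)$ is the free product of the groups of order two and three generated by $a=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $b=\left(\begin{smallmatrix}-1&1\\-1&0\end{smallmatrix}\right)$. In $\PSL(2,\Z)$ we have
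$$l:=ba=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad r:=b^{-1}a=\begin{pmatrix}1&0\\1&1\end{pmatrix}.$$
For $\lambda\geq1$ let $D=\diag(\lambda,\lambda,\lambda^{-1},\lambda^{-1})\in\Sp(4,\R)$. Since $\iota(a)$ is antidiagonal, $(\iota(a)D)^2=-\Id$. Hence $a\mapsto\iota(a)D$ and $b\mapsto\iota(b)$ define a representation into $\PSp(4,\R)$. It sends $l$ and $r$ to the classes of
$$L=\iota(l)D,\qquad R=\iota(r)D.$$

The commutator subgroup $\G_0$ of $\PSL(2,\Z)$ is the fundamental group of a one-holed torus. Its peripheral element $\zeta=l^6$ generates $\G_0\cap\langle l\rangle$. As $\G_0$ is free, the restriction of our representation lifts to $\eta_\lambda:\G_0\to\Sp(4,\R)$, continuously in $\lambda$. The representation $\eta_1$ is the composition of a hyperbolization with $\iota$, so it is maximal for a suitable orientation of the torus. The matrix $\eta_\lambda(\zeta)=\pm L^6$ is upper triangular and therefore fixes a Lagrangian. By Theorem \ref{thm:facts}(2), every $\eta_\lambda$ is maximal.

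Assume now that $\lambda>1$. The matrix $L$ is triangular with the same diagonal as $D$, and its entries in positions $(1,2)$ and $(3,4)$ are nonzero. So it has two Jordan blocks of size two, and the same holds for $R$. The generalized eigenspaces $E^\pm$ of $L$ for $\lambda^{\pm1}$ are transverse Lagrangians. If $\Pi^\pm$ are the associated projections, then
\begin{equation}\label{eq:jordan}
L^k=\lambda^k(\Pi^++kN^+)+\lambda^{-k}(\Pi^-+kN^-)\qquad(k\in\Z),
\end{equation}
where $N^\pm$ is a nonzero nilpotent endomorphism of $E^\pm$, extended by zero on $E^\mp$. The matrices
$$H=\Pi^+-\Pi^-,\qquad N=N^++N^-$$
belong to $\mathfrak{sp}(4,\R)$, commute with each other and with $L$, and satisfy $H^2=\Id$ and $N^2=0$.

\subsection{Doubles and bending}
For $T\in\R$ we set
$$\tau=H+iTN,\qquad\text{so that}\qquad\tau^{-1}=H-iTN.$$
From $H^*J=-JH$ and $N^*J=-JN$ we get $\tau^*J=-J\tau^{-1}$. Thus $\tau$ changes the sign of $\omega$, and so it normalizes $\SU(2,2)$. It also commutes with $L$.

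The double of the one-holed torus is a closed surface of genus two, with fundamental group $\G=\G_0*_{\langle\zeta\rangle}\G_0$. We define $\rho_{\lambda,T}:\G\to\SU(2,2)$ to be $\eta_\lambda$ on the first factor and $\tau\eta_\lambda\tau^{-1}$ on the second.

\begin{prop}\label{prop:double}
For $\lambda>1$ and $T\neq0$, the representation $\rho_{\lambda,T}$ is maximal and has Zariski dense image in $\SU(2,2)$.
\end{prop}
\begin{proof}
The representation $\rho_{\lambda,0}$ is the holomorphic double of $\eta_\lambda$, which is maximal in $\Sp(4,\R)$ by \cite[Section 3.3]{FP}. Indeed, the Toledo invariant is additive under gluing, and on the second half both the orientation and the sign of $\omega$ are reversed. By Theorem \ref{thm:facts}(1) it is also maximal in $\SU(2,2)$, and by Theorem \ref{thm:facts}(2) so is every $\rho_{\lambda,T}$.

Let $\mathfrak h\subset\mathfrak{sp}(4,\R)$ be the Lie algebra of the Zariski closure of $\eta_\lambda(\G_0)$, which is reductive. By the Jordan decomposition of $L^6$, it contains $H$ and $N$. The centralizer of $H$ in $\mathfrak h$ is the Lie algebra of a reductive subgroup of ${\rm GL}(E^+)$. It contains the identity of $E^+$ and a nonzero nilpotent element, so it is all of $\mathfrak{gl}(E^+)$. The two other eigenspaces of ${\rm ad}\,H$ in $\mathfrak{sp}(4,\R)$ are irreducible $\mathfrak{gl}(E^+)$-modules, and by reductivity $\mathfrak h$ contains both or neither. If it contained neither, $\eta_\lambda(\G_0)$ would preserve the pair $\{E^+,E^-\}=\{\phi(\zeta^+),\phi(\zeta^-)\}$, contradicting the injectivity of $\phi$. Hence $\mathfrak h=\mathfrak{sp}(4,\R)$.

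Write $\tau=(\Id+iTN')H$ with $N'=HN$. Conjugation by $H$ preserves $\mathfrak{sp}(4,\R)$. For $X\in\mathfrak{sp}(4,\R)$, the imaginary part of $(\Id+iTN')X(\Id-iTN')$ is $T[N',X]$. This is nonzero for some $X$, because $N'$ is not scalar. So the Lie algebra of the Zariski closure of $\rho_{\lambda,T}(\G)$ strictly contains $\mathfrak{sp}(4,\R)$. The quotient $\mathfrak{su}(2,2)/\mathfrak{sp}(4,\R)$ is the irreducible five-dimensional module, and the result follows.
\end{proof}

\section{Secants and tangents}\label{sec:sec}
In this section $\rho:\G\to G$ is any maximal representation of a closed surface group.

\subsection{Normalized secants}
Fix $y\in\mathbb S^1$. We use the upper half-plane model with $y=\infty$, so that $\mathbb S^1\setminus\{y\}=\R$. We also conjugate $\rho$ so that $\phi(y)=l_\infty$, which is harmless by Lemma \ref{lem:BPS}. Then $\phi(s)$ is a Hermitian matrix $A(s)$, and for $s<t$ the matrix
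$$B(s,t)=A(t)-A(s)$$
is positive definite. We denote its eigenvalues by $\beta_1\geq\dots\geq\beta_n>0$, and we let $u(s,t)$ be a unit eigenvector for $\beta_1$. The \emph{normalized secant} is
$$S(s,t)=B(s,t)/\tr B(s,t).$$

The function $\ell=\tr A$ is strictly increasing, and $S$ is the difference quotient of $A$ with respect to $\ell$. It takes values in the compact set of positive semidefinite matrices of trace one. Consequently $A(\R)$ is a $C^1$ submanifold if and only if $S(s,t)$ has a limit $S(x)$ as $s,t\to x$, for every $x\in\R$. In that case $S(x)=dA/d\ell$ spans the tangent line.

Fix $o\in\mathbb H^2$, and a compact set $\mathcal K$ of positively oriented triples whose $\G$-translates cover all such triples. For $s<t$ choose $\g_{s,t}\in\G$ with $\g_{s,t}^{-1}(s,t,y)\in\mathcal K$. The point $s+i(t-s)$ is the image of $i$ under the isometry that sends $(0,1,\infty)$ to $(s,t,y)$. Therefore
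\begin{equation}\label{eq:center}
d_{\mathbb H^2}\big(\g_{s,t}\,o,\ s+i(t-s)\big)\leq C.
\end{equation}

\begin{remark}\label{rem:cover}
By \eqref{eq:center}, $\g_{s,t}\to x$ when $s,t\to x$. Conversely, let $\g_k\to x\in\R$ and write $\g_ko=s_k+i(t_k-s_k)$. Then $s_k,t_k\to x$, and $\g_k^{-1}\g_{s_k,t_k}$ lies in a fixed finite set.
\end{remark}

For a unit vector $u$, let $W(s,u)=\{(A(s)w,w)\,|\,w\perp u\}$. It is a hyperplane of $\phi(s)$.

\begin{lem}\label{lem:secant}
Let $I\subset\R$ be a compact interval. For $s<t$ in $I$ with $t-s$ small, and $\g=\g_{s,t}$, we have:
\begin{enumerate}
\item $\eps(\rho(\g))^2\asymp\beta_2/\beta_1$;
\item $d\big(U(\rho(\g)),W(s,u(s,t))\big)\leq C\eps(\rho(\g))$;
\item $|\g|\asymp|\log\beta_1|$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $B=B(s,t)$. We may assume $\beta_1<1$. The element
$$g=\begin{pmatrix}\Id&A(s)\\0&\Id\end{pmatrix}\begin{pmatrix}B^{1/2}&0\\0&B^{-1/2}\end{pmatrix}\in G$$
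sends $(0,\Id,l_\infty)$ to $(\phi(s),\phi(t),\phi(y))$. So $\rho(\g)^{-1}g$ sends $(0,\Id,l_\infty)$ into the compact set $\phi(\mathcal K)$ of maximal triples. By properness it stays in a compact subset of $G$.

The first factor of $g$ is bounded. The $n$ largest singular values of the second factor are $\beta_n^{-1/2}\geq\dots\geq\beta_1^{-1/2}$, and the first $n-1$ of them correspond to $\{(0,w)\,|\,w\perp u(s,t)\}$. Now (1) and (2) follow from Lemma \ref{lem:BPS}, and (3) follows from \eqref{eq:anosov}.
\end{proof}

For $s\in I$, the line $\F u$ is a Lipschitz function of $W(s,u)$, because the projection of this space to the second factor is $u^\perp$. Note also that
\begin{equation}\label{eq:rankone}
\|S(s,t)-u(s,t)u(s,t)^*\|\leq C\beta_2/\beta_1.
\end{equation}

\subsection{Criteria for regularity}
If the limit curve is $C^1$, the set of points where its tangent has rank one is closed and $\G$-invariant. As $\G$ acts minimally on $\mathbb S^1$, this set is either empty or the whole curve. In the second case we say that the curve is \emph{$C^1$ of rank one}, and we write $S(x)=u(x)u(x)^*$.

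\begin{prop}\label{prop:C1}
The limit curve is $C^1$ of rank one if and only if $\eps(\rho(\g))\to0$ as $|\g|\to\infty$ and $\g\mapsto U(\rho(\g))$ extends continuously to $\partial\G$. The extension $\xi$ is then equivariant, and in a chart $\xi(x)=W(x,u(x))\subset\phi(x)$.
\end{prop}
\begin{proof}
Let $x\in\R$. The secants $S(s,t)$ converge to a matrix of rank one as $s,t\to x$ if and only if $\beta_2/\beta_1\to0$ and the line $\F u(s,t)$ converges. By Lemmas \ref{lem:secant} and \ref{lem:BPS} and Remark \ref{rem:cover}, this holds if and only if $\eps(\rho(\g))\to0$ and $U(\rho(\g))$ converges as $\g\to x$. The limit is then $W(x,u(x))$. Since $y$ is arbitrary and $\G\cup\partial\G$ is compact, the equivalence follows. Equivariance is a consequence of the last inequality of Lemma \ref{lem:BPS}.
\end{proof}

Summable gaps are a standard source of boundary maps, see \cite{GGKW}. We need the following quantitative version.

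\begin{prop}\label{prop:modulus}
Suppose that $\eps(\rho(\g))\leq e(|\g|)$ for a nonincreasing integrable function $e:[0,\infty)\to(0,\infty)$. Then the limit curve is $C^1$ of rank one. Moreover, for $s<t$ close to each other in a compact interval of a chart,
$$\|S(s)-S(t)\|\leq C\int_{c|\log\delta|}^\infty e,\qquad\text{where }\delta=\|A(t)-A(s)\|.$$
\end{prop}
\begin{proof}
Let $s\leq s'<t'\leq t$. Choose nested intervals $[s,t]=I_0\supset\dots\supset I_p=[s',t']$, each half as long as the previous one, except that the last may be longer than that. Let $\g_0,\dots,\g_p$ be the associated elements of $\G$. By \eqref{eq:center}, the elements $\g_j^{-1}\g_{j+1}$ lie in a fixed finite set, and $d_{\mathbb H^2}(o,\g_jo)=\big|\log|I_j|\big|+O(1)$. Hence $|\g_j|\geq c(|\g_0|+j)$ if $t-s$ is small. By Lemma \ref{lem:BPS},
$$d\big(U(\rho(\g_0)),U(\rho(\g_p))\big)\leq C\sum_{j=0}^p\eps(\rho(\g_j))\leq C\int_{c|\g_0|}^\infty e.$$
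Lemma \ref{lem:secant} and \eqref{eq:rankone} now give
$$\|S(s,t)-S(s',t')\|\leq C\int_{c|\log\delta|}^\infty e.$$
The right-hand side tends to zero with $t-s$. So the secants converge at every point, and by \eqref{eq:rankone} the limit has rank one. Letting $[s',t']$ shrink to $s$ and to $t$ gives the stated inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
A Zariski dense subgroup of $G$ contains a loxodromic element \cite{Ben97}. So there is $\g\in\G$ with $\eps(\rho(\g^k))\to0$. If the limit curve is $C^1$, Lemma \ref{lem:secant}(1) and Remark \ref{rem:cover} show that its tangent at $\phi(\g^+)$ has rank one. Thus the curve is $C^1$ of rank one, and (1) is Proposition \ref{prop:C1}.

If $\rho$ is $(n-1)$-Anosov, Proposition \ref{prop:modulus} applies with an exponentially decaying function and shows that the tangent is H\"older. Conversely, suppose that a subarc is $C^{1+\alpha}$. Finitely many translates of its interior cover the curve, so the whole curve is $C^{1+\alpha}$, and it has rank one. On a compact interval of a chart,
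$$\beta_2/\tr B(s,t)\leq\|S(s,t)-S(s)\|\leq C\beta_1^\alpha.$$
By Lemma \ref{lem:secant}, $\eps(\rho(\g_{s,t}))\leq Ce^{-c|\g_{s,t}|}$. Cover the circle by the interiors of two such intervals. Remark \ref{rem:cover} then gives the same bound for all elements of $\G$.
\end{proof}

\section{Strategy of proof}\label{sec:strategy}
Along the powers of $\zeta$, the ratio $\eps=\sigma_2/\sigma_1$ for $\rho_{\lambda,T}$ is governed by the Jordan block $\left(\begin{smallmatrix}1&k\\0&1\end{smallmatrix}\right)$, and it decays like $k^{-2}$. This is too slow for a H\"older tangent, but it is summable. By Proposition \ref{prop:modulus}, it suffices to show that no element of $\G$ is worse than the powers of $\zeta$.

Inside each half of the surface, cancellation is prevented by the positivity of the entries of $L$ and $R$. The difficulty lies in crossing from one half to the other. A crossing with $k$ twists contributes the matrix $L^k\tau^{\pm1}$, whose main terms are
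$$\lambda^k(k\pm iT)N^++\lambda^{-k}(-k\pm iT)N^-.$$
In suitable coordinates $N^+$ and $N^-$ both have positive entries. For $T=0$ their coefficients have opposite signs. For large $T$, on the other hand, either the two coefficients have almost the same argument, or one of them is negligible. Every crossing is then projectively close to a positive matrix, uniformly in $k$. Such matrices contract the complexified positive cone introduced by Rugh \cite{Rugh}, and this yields the estimate.

\section{A quadratic gap estimate}\label{sec:gap}
Our objective in this section is the following result.
\begin{theor}\label{thm:gap}
If $\lambda>1$ is close enough to $1$, and $T$ is large enough depending on $\lambda$, then $\rho=\rho_{\lambda,T}$ satisfies
$$\eps(\rho(\g))\leq C(1+|\g|)^{-2}\qquad\text{for all }\g\in\G.$$
\end{theor}

\subsection{A normal form}
Let $q=\iota\left(\begin{smallmatrix}1&0\\1/2&1\end{smallmatrix}\right)$ and $\widehat R=qDq=q^{-1}Rq$. The matrix $\widehat R$ has nonnegative entries. Since $R=q^2D$,
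\begin{equation}\label{eq:R}
R^m=q\,\widehat R^{\,m-1}\,qD\qquad(m\geq1).
\end{equation}
A \emph{block} is a matrix $X=qDYq$, where either $Y=L^k$ with $k\geq1$, or $Y=L^k\tau^{\pm1}$ with $k\in\Z$. Its \emph{size} is $|X|=1+|k|$.

\begin{lem}\label{lem:normal}
For every $\g\in\G$ there are $e,e'\in\{0,1\}$, an integer $p\geq0$, blocks $X_0,\dots,X_p$ and integers $m_1,\dots,m_p\geq1$ such that
\begin{equation}\label{eq:normal}
qD\,\tau^e\rho(\g)\tau^{e'}q=\pm X_0\widehat R^{\,m_1-1}X_1\cdots\widehat R^{\,m_p-1}X_p.
\end{equation}
Moreover $\nu=\sum|X_j|+\sum m_j$ satisfies $1+|\g|\leq C\nu$.
\end{lem}
\begin{proof}
We first claim that each element of $\PSL(2,\Z)\setminus\langle l\rangle$ has the form $l^iwl^j$, where $i,j\in\Z$ and $w$ is a positive word in $l,r$ that begins and ends with $r$. Indeed, represent the element by a matrix with positive lower left entry. Multiplying on both sides by large powers of $l$ makes the diagonal entries positive, and then the upper right entry is nonnegative. A matrix of $\SL(2,\Z)$ with nonnegative entries is a positive word in $l$ and $r$. Our word contains $r$, and the claim follows.

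By the normal form in the amalgamated product, $\rho(\g)$ is a product
$$\eta_\lambda(g_0)\,\tau\,\eta_\lambda(g_1)\,\tau^{-1}\,\eta_\lambda(g_2)\cdots\tau^{-1}\eta_\lambda(g_{2j})$$
in which only $g_0$ and $g_{2j}$ may belong to $\langle\zeta\rangle=\G_0\cap\langle l\rangle$. Using the claim and the fact that $\tau$ commutes with $L$, we get
$$\rho(\g)=\pm Y_0R^{m_1}Y_1\cdots R^{m_p}Y_p.$$
Here $Y_1,\dots,Y_{p-1}$ are as in the definition of a block, while $Y_0$ and $Y_p$ have the form $L^k$ or $L^k\tau^{\pm1}$ with $k\in\Z$. If an extreme factor has the form $L^k$, we multiply it by $\tau$ (only once if $p=0$). Then \eqref{eq:R} gives \eqref{eq:normal}. Finally $\log\sigma_1(\rho(\g))\leq C\nu$ by submultiplicativity, so the last assertion follows from \eqref{eq:anosov}.
\end{proof}

\subsection{Positivity of the blocks}
\begin{lem}\label{lem:F}
If $\lambda>1$ is close enough to $1$, all entries of the matrices $F^\pm=qDN^\pm q$ are positive.
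\end{lem}
\begin{proof}
By \eqref{eq:jordan},
$$\lambda^{\pm1}(\lambda-\lambda^{-1})^2N^\pm=(L-\lambda^{\pm1})(L-\lambda^{\mp1})^2.$$
As $\lambda\to1$, the right-hand side converges to $(\iota(l)-\Id)^3$ for both choices of sign. This is a positive multiple of the elementary matrix $E_{14}$. The first column and the last row of $q$ are positive, so all entries of $qE_{14}q$ are positive.
\end{proof}
From now on we fix such a $\lambda$.

\begin{lem}\label{lem:positive}
There are $c_0,C_0>0$, independent of $T\geq1$, such that every block is a nonzero complex multiple of a matrix $F+E$, where the entries of $F$ lie in $[c_0,C_0]$ and $\|E\|\leq C_0/T$.
\end{lem}
\begin{proof}
Suppose first that $X=qDL^kq$ with $k\geq1$. The first column of $qD$ and the first row of $L$ are positive, so $qDL$ has positive entries. Hence so does $X$. By \eqref{eq:jordan}, $X/(k\lambda^k)\to F^+$ as $k\to\infty$. For these blocks the statement therefore holds with $E=0$.

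For the other blocks, set $z=k\pm iT$ and $z'=-k\pm iT$. Then
\begin{equation}\label{eq:cross}
L^k\tau^{\pm1}=\lambda^k(\Pi^++zN^+)+\lambda^{-k}(-\Pi^-+z'N^-).
\end{equation}
Since $z'=z-2k$, for $k\geq0$ we obtain
$$\frac{X}{z\lambda^k}=\big(F^++\lambda^{-2k}F^-\big)+\frac1z\Big(qD(\Pi^+-\lambda^{-2k}\Pi^-)q-2k\lambda^{-2k}F^-\Big).$$
This has the required form, because $k\lambda^{-2k}$ is bounded and $|z|\geq T$. For $k<0$ we divide by $z'\lambda^{-k}$ instead and argue in the same way.
\end{proof}

Consider the projectivization of Rugh's cone,
$$\Omega=\{[v]\in\mathbf P(\C^4)\,|\,\re(v_i\bar v_j)>0\text{ for all }i,j\}.$$
It is open. It is connected: normalize $v_1>0$ and shrink the arguments of the coordinates linearly to zero. Its closure lies in the affine chart $\sum v_i\neq0$, since $|\sum v_i|\geq\|v\|$ on $\Omega$. For a real matrix $M$ we have
\begin{equation}\label{eq:cone}
\re\big((Mv)_i\overline{(Mv)_j}\big)=\sum_{i',j'}M_{ii'}M_{jj'}\re(v_{i'}\bar v_{j'}).
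\end{equation}
So invertible matrices with nonnegative entries map $\Omega$ into itself.

If $F$ is as in Lemma \ref{lem:positive} and $[v]\in\Omega$, the expression \eqref{eq:cone} for $M=F$ is at least $c_0^2\|v\|^2$. We fix $T$ so large that, for $M=F+E$, the left-hand side of \eqref{eq:cone} is always at least $c_0^2\|v\|^2/2$. There is then a compact set $\Omega_0\subset\Omega$ such that every block $X$ satisfies
\begin{equation}\label{eq:block}
X\Omega\subset\Omega_0\qquad\text{and}\qquad\|Xv\|\geq c\|X\|\|v\|\quad\text{for }[v]\in\Omega.
\end{equation}
On $\Omega_0$ we have $\re(v_i\bar v_j)\geq c\|v\|^2$. So \eqref{eq:cone} with $i=j$ also gives
\begin{equation}\label{eq:Rnorm}
\|\widehat R^{\,m}v\|\geq c\|\widehat R^{\,m}\|\|v\|\quad\text{for }[v]\in\Omega_0\text{ and }m\geq0.
\end{equation}

\subsection{Contraction}
We measure distances in $\mathbf P(\C^4)$ by $\|v\wedge w\|/(\|v\|\|w\|)$.

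\begin{lem}\label{lem:diam}
For all blocks $X,X'$ and all $m\geq1$,
$$\diam(X\Omega)\leq C|X|^{-2}\qquad\text{and}\qquad\diam(X\widehat R^{\,m-1}X'\Omega)\leq Cm^{-2}.$$
Moreover $\eps(g)\leq C\diam(g\Omega)$ for every $g\in{\rm GL}(4,\C)$.
\end{lem}
\begin{proof}
By \eqref{eq:cross}, the singular values of $L^k\tau^{\pm1}$ are comparable, up to order, to the four numbers $\lambda^{\pm k}|z|^{\pm1}$. Hence
$$\eps(L^k\tau^{\pm1})\leq C\max\{|z|^{-2},\lambda^{-2|k|}\}\leq C(1+|k|)^{-2}.$$
The same computation applies to the powers of $L$ and of $\widehat R$, which have the same Jordan form. Thus $\eps(X)\leq C|X|^{-2}$ and $\eps(\widehat R^{\,m-1})\leq Cm^{-2}$.

Recall that $\|\wedge^2g\|=\eps(g)\|g\|^2$. The first inequality now follows from \eqref{eq:block}. For $g=X\widehat R^{\,m-1}X'$, put $\kappa=\|X\|\|\widehat R^{\,m-1}\|\|X'\|$. By \eqref{eq:block} and \eqref{eq:Rnorm} we have $\|gv\|\geq c\kappa\|v\|$ on $\Omega$, while $\|\wedge^2g\|\leq\kappa^2\eps(\widehat R^{\,m-1})$. This gives the second inequality.

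For the last one, fix a basis $w_1,\dots,w_4$ of $\C^4$ with $[w_i]\in\Omega$. The vectors $w_i\wedge w_j$ with $i<j$ form a basis of $\wedge^2\C^4$. So $\|gw_i\wedge gw_j\|\geq c\|\wedge^2g\|$ for some $i,j$, and the distance between $[gw_i]$ and $[gw_j]$ is at least $c\,\eps(g)$.
\end{proof}

For a holomorphic map $f:\Omega\to\Omega$ we define
$$[f]=\sup\{\diam h(f(\Omega))\,|\,h:\Omega\to\C\text{ holomorphic},\ \diam h(\Omega)\leq1\}.$$

\begin{lem}\label{lem:osc}
We have $[f]\leq1$, $[f\circ f']\leq[f][f']$ and $\diam f(\Omega)\leq C[f]$. There is $\theta\in(0,1)$ such that, whenever $f(\Omega)\subset\Omega_0$,
$$[f]\leq\min\{\theta,\ C\diam f(\Omega)\}.$$
\end{lem}
\begin{proof}
The first two properties are immediate. For the third, take for $h$ suitable multiples of the affine coordinates. By Cauchy's estimates, the functions $h$ in the definition are uniformly Lipschitz on $\Omega_0$, which gives $[f]\leq C\diam f(\Omega)$ when $f(\Omega)\subset\Omega_0$.

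It remains to see that $\sup_h\diam h(\Omega_0)<1$. Otherwise Montel's theorem provides a holomorphic $h$ with $\diam h(\Omega_0)=\diam h(\Omega)=1$. As $\Omega$ is connected, $h$ is an open map. But an open set has larger diameter than any of its compact subsets, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Let $g$ be the matrix \eqref{eq:normal}. Each of its factors maps $\Omega$ into itself. One of the $2p+1$ numbers $|X_j|$, $m_j$ is at least $\nu/(2p+1)$. Accordingly, let $f$ be the subproduct $X_j$ or $X_{j-1}\widehat R^{\,m_j-1}X_j$. By \eqref{eq:block} and Lemmas \ref{lem:diam} and \ref{lem:osc}, $[f]\leq C(2p+1)^2\nu^{-2}$.

At least $p-1$ blocks do not occur in $f$, and each of them contributes a factor $\theta$. Therefore
$$\eps(g)\leq C\diam(g\Omega)\leq C[g]\leq C\theta^{p-1}(2p+1)^2\nu^{-2}\leq C\nu^{-2}.$$
Since $\eps(\rho(\g))\asymp\eps(g)$ and $1+|\g|\leq C\nu$, the theorem follows.
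\end{proof}

\section{Regularity of limit curves in rank two}\label{sec:final}
\subsection{The unitary group}
\begin{proof}[Proof of Theorem \ref{thm:A}]
Every closed oriented surface of genus at least two covers the surface of genus two. Restriction to a finite index subgroup preserves maximality, Zariski density and the limit curve. So it suffices to consider $\rho=\rho_{\lambda,T}$ as in Theorem \ref{thm:gap}. It is maximal and Zariski dense by Proposition \ref{prop:double}. By Proposition \ref{prop:modulus} with $e(x)=C(1+x)^{-2}$, its limit curve is $C^1$ of rank one, and the tangent has modulus of continuity $O(1/|\log\delta|)$.

For the lower bound, choose a chart with $\phi(\zeta^+)=0$ and $\phi(\zeta^-)=l_\infty$. Then $\rho(\zeta)$ acts by $A\mapsto MAM^*$, where $M$ represents the restriction of $\pm L^6$ to $E^-\otimes\C$. Thus $M=\pm\lambda^{-6}(\Id+N_0)$ with $N_0\neq0$ and $N_0^2=0$.

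There is a point $x\neq\zeta^\pm$ with $N_0u(x)\neq0$. Otherwise every increment $B(s,t)$ would have its image in $\ker N_0$, and would not be positive definite. The line spanned by $u(\zeta^kx)$ is
$$\C M^ku(x)=\C\big(u(x)+kN_0u(x)\big).$$
It converges to $\ker N_0$, at distance comparable to $1/k$. Hence $\|S(\zeta^kx)-S(\zeta^+)\|\geq c/k$. On the other hand
$$\delta_k:=\|A(\zeta^kx)-A(\zeta^+)\|\leq Ck^2\lambda^{-12k},$$
so $1/k\geq c/|\log\delta_k|$ for large $k$. The modulus of continuity is therefore not $o(1/|\log\delta|)$ on any neighbourhood of $\phi(\zeta^+)$. The $\G$-orbit of this point is dense in the curve and $G$ acts smoothly on $\Ll$, so the same holds on every subarc.
\end{proof}

\subsection{The symplectic group}
In the real case, a curve cannot cross a hyperplane without changing sides. This is the reason for the rigidity in Theorem \ref{thm:B}.

\begin{lem}\label{lem:nocross}
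Let $\rho:\G\to\Sp(4,\R)$ be maximal, with limit curve $C^1$ of rank one, and let $\xi:\mathbb S^1\to\mathbf P(\R^4)$ be the map of Proposition \ref{prop:C1}. Let $v$ span $\xi(y)$, and let $\tilde\xi$ be a continuous lift of $\xi$ to $\R^4\setminus\{0\}$ on an interval of $\mathbb S^1\setminus\{y\}$. Then the function $\omega(v,\tilde\xi(\cdot))$ is not identically zero and does not take both signs.
\end{lem}
\begin{proof}
In a chart with $\phi(y)=l_\infty$ we have $v=(v_0,0)$ and $\tilde\xi(t)=(A(t)w(t),w(t))$ with $w(t)\perp u(t)$. So
\begin{equation}\label{eq:pairing}
\omega(v,\tilde\xi(t))=\langle v_0,w(t)\rangle.
\end{equation}
If this vanished on an interval, the line $\R u(t)$ would be constant there, and the increments of $A$ would have rank one. This proves the first assertion.

Choose $\g_k\in\G$ with $\g_k^{-1}\to y$ and $\g_k\to z$, for some $z\in\mathbb S^1$. Put $g_k=\rho(\g_k)$. By Proposition \ref{prop:C1}, after passing to a subsequence, $g_k/\|g_k\|$ and $g_k^{-1}/\|g_k^{-1}\|$ converge to maps of rank one with images $\xi(z)$ and $\xi(y)$. These maps are adjoint with respect to $\omega$, since $\|g_k\|=\|g_k^{-1}\|$. Hence
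\begin{equation}\label{eq:limit}
g_k/\|g_k\|\longrightarrow\omega(v,\cdot)\,v'
\end{equation}
for some vector $v'$ spanning $\xi(z)$.

Suppose that $\omega(v,\tilde\xi(\cdot))$ has opposite signs at the ends of a compact interval $I$. The endpoints of the paths $g_k\tilde\xi/\|g_k\tilde\xi\|:I\to\mathbb S^3$ then converge to the two antipodal points $\pm v'/\|v'\|$. However $\g_kI$ shrinks to $z$, so the projections $\xi(\g_kI)$ of these paths shrink to the point $\xi(z)$. This contradicts the connectedness of $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The limit curve of a diagonal representation is analytic. A Hitchin representation is $1$-Anosov \cite{Lab}, so its limit curve is $C^{1+\alpha}$ by Proposition \ref{prop:modulus}. Conversely, assume that the limit curve is $C^1$.

Suppose first that the tangent has rank two everywhere. Pick $\g\neq1$ and a chart in which $\phi(\g^+)=0$, $\phi(\g^-)=l_\infty$ and $S(\g^+)=\Id/2$. The map $A\mapsto MAM^*$ induced by $\rho(\g)$ preserves the tangent line at $0$, so $M$ is a multiple of an orthogonal matrix. For $x\neq\g^\pm$, the distance from $A(\g^kx)/\tr A(\g^kx)$ to $\Id/2$ is thus independent of $k$. It tends to zero as $k\to\infty$. Hence $A(x)$ is scalar, and $\rho$ is diagonal.

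Suppose now that the curve is $C^1$ of rank one. Fix any $y\in\mathbb S^1$ and a chart with $\phi(y)=l_\infty$. Write
$$u=(\cos\vartheta,\sin\vartheta),\qquad w=(-\sin\vartheta,\cos\vartheta),\qquad\tilde\xi=(Aw,w),$$
with $\vartheta:\R\to\R$ continuous. The function $\vartheta$ is constant on no interval, because the increments of $A$ are positive definite. For $s<t$ we have
\begin{align*}
\Phi(s,t):=\omega(\tilde\xi(t),\tilde\xi(s))&=\langle w(s),B(s,t)w(t)\rangle\\
&=\int_s^t\sin\big(\vartheta(x)-\vartheta(s)\big)\sin\big(\vartheta(x)-\vartheta(t)\big)\,d\ell(x).
\end{align*}
By Lemma \ref{lem:nocross}, for each $s$ the nonzero values of $\Phi(s,\cdot)$ on $(s,\infty)$ have a well defined common sign. By continuity this sign is locally constant in $s$, hence constant.

To determine it, take a compact interval on which $\vartheta$ oscillates by less than $\pi$. Let $s<t$ be points where $\vartheta$ attains its minimum and its maximum on that interval, in either order. The integrand is then nonpositive and not identically zero, so $\Phi(s,t)<0$. Consequently $\Phi\leq0$ everywhere.

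If $\vartheta(s)=\vartheta(t)$ for some $s<t$, the formula would give $\Phi(s,t)>0$. So $\vartheta$ is strictly monotone. The function \eqref{eq:pairing} has the form $\|v_0\|\sin(\vartheta_0-\vartheta(t))$ for a constant $\vartheta_0$, and it therefore changes sign at each of its zeros. By Lemma \ref{lem:nocross} it has no zeros. As $y$ was arbitrary, $\xi(x)$ is transverse to the hyperplane $\xi(y)^{\perp_\omega}$ whenever $x\neq y$.

Together with \eqref{eq:limit}, applied to the powers of an element $\g\neq1$, this shows that $\rho(\g)$ is proximal, with attracting line $\xi(\g^+)$ and repelling hyperplane $\xi(\g^-)^{\perp_\omega}$. Thus $\xi$ and $\xi^{\perp_\omega}$ are continuous, equivariant, transverse and dynamics-preserving, and $\eps(\rho(\g))\to0$. By \cite[Theorem 1.3]{GGKW}, these properties imply that $\rho$ is $1$-Anosov. Finally, a maximal and $1$-Anosov representation into $\Sp(4,\R)$ is Hitchin, by Davalo's theorem \cite{Dav}.
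\end{proof}

\subsection{Proof of Corollary \ref{cor:C}}
For $m\leq m'$, the inclusion $\SO_0(2,m)\subset\SO_0(2,m')$ preserves maximality and induces an analytic embedding of the quadrics of isotropic lines. For $m\geq4$, Theorem \ref{thm:A} and Remark \ref{rem:SO} therefore provide a limit curve that is $C^1$ and not $C^{1+\alpha}$.

For $m\leq3$ we may regard the representation as taking values in $\SO_0(2,3)\cong\PSp(4,\R)$. The obstruction to lifting it to $\Sp(4,\R)$ lies in $H^2(\G,\Z/2\Z)$, so it vanishes on a double cover of the surface. Passing to the cover does not change the limit curve. If that curve is $C^1$, the lift is Hitchin or diagonal by Theorem \ref{thm:B}, and we have seen that in both cases the curve is $C^{1+\alpha}$. \qed

\end{document}
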